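\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Surf}{{\cal L}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\title{Darboux-Egoroff metrics on Hurwitz spaces\\
via the Riemann bilinear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Kokotov and Korotkin attached a hierarchy of integrable systems to Hurwitz
spaces and proved that every rank 1 solution defines a Darboux-Egoroff metric.
We give a simpler proof, valid in any genus. The Riemann bilinear relation for
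a pair of differentials $\omega$, $\la\omega$ factors the metric as
$\sum dp_k\,dq_k$, and the equations of the hierarchy make each factor closed.
The proof needs no curvature criterion, no shift invariance and no multivalued
differentials, and it gives flat coordinates for an arbitrary solution.

\section{Introduction}

Flat diagonal metrics occur in the Hamiltonian theory of systems of
hydrodynamic type \cite{Tsarev}, in Whitham averaging \cite{Kr89,Kr94} and in
the theory of Frobenius manifolds \cite{Dub}. A complex metric
$\sum g_{mm}\,d\la_m^2$ is a \emph{Darboux-Egoroff metric} if it is flat and
$g_{mm}=\p_m U$ for some function $U$; here $\p_m=\p/\p\la_m$.

An elementary example comes from the scalar case of the Ernst equation, the
Euler-Darboux equation
\begin{equation}
2(\la_1-\la_2)\,\p_1\p_2 f=\p_1 f-\p_2 f\;.
\label{ED}
\end{equation}
The metric attached to a solution $f$ is a difference of two squares, and so it
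factors:
\begin{equation}
\frac{\la_1-\la_2}{4}\left\{(\p_1f\,d\la_1)^2-(\p_2f\,d\la_2)^2\right\}
=df\,dq\;,\qquad
dq=\frac{\la_1-\la_2}{4}\,(\p_1f\,d\la_1-\p_2f\,d\la_2)\;.
\label{factor}
\end{equation}
Equation (\ref{ED}) says exactly that the form written $dq$ is closed. Thus the
metric is flat, with flat coordinates $f$ and $q$.

Kokotov and Korotkin \cite{KK} extended (\ref{ED}) to the Hurwitz space of
$N$-fold coverings of the sphere of genus $g$, with simple branch points
$\la_1,\dots,\la_M$. Their rank 1 system is
\begin{equation}
\p_m\p_n f=\beta_{mn}\left(\frac{v_n}{v_m}\,\p_m f
+\frac{v_m}{v_n}\,\p_n f\right),\qquad m\ne n\;.
\label{KK}
\end{equation}
The coefficients, defined in (\ref{coef}) below, depend only on the covering
with its marked points and cycles. The main theorem on this system
\cite[Theorem 8]{KK} is that, for every solution $f$,
\begin{equation}
ds^2=\sum_{m=1}^M H_m^2\,d\la_m^2\;,\qquad H_m=\frac{\p_m f}{v_m}\;,
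\label{metric}
\end{equation}
is a Darboux-Egoroff metric whose potential is the logarithm of the
tau-function.

Can flatness be seen in general as directly as in (\ref{factor})? We show that
it can. If $B_m$ is the normalized differential with a double pole at the $m$th
ramification point, then
\[
ds^2=\sum_{k=1}^{M/2}dp_k\,dq_k\;,\qquad
dp_k=\sum_m\Big(\int_{b_k}B_m\Big)H_m\,d\la_m\;,\quad
dq_k=\sum_m\Big(\frac{1}{2\pi i}\oint_{a_k}\la B_m\Big)H_m\,d\la_m
\]
for suitable contours $a_k$, $b_k$. The factorization is a single application
of the bilinear relation. One use of the product rule shows that all the
factors are closed and that the tau-function exists.

We know of two earlier routes to flatness. The proof in \cite{KK}, which is
also the one used in \cite{Shr}, starts from the Rauch formula for the Bergman
kernel. It derives the equations $\p_l\beta_{mn}=\beta_{ml}\beta_{ln}$, obtains
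$\sum_l\p_l\beta_{mn}=0$ from a separate invariance argument, and then quotes
the classical calculation of the curvature of a diagonal metric. The second
route, which is the closest to ours, constructs flat coordinates. Dubrovin
\cite{Dub} found them as periods for the metrics of his primary differentials.
Romano \cite[Theorem 1]{Rom} proved flatness in this way for the metrics of
horizontal differentials. He uses Dubrovin's pairing on an
infinite-dimensional space of multivalued differentials, finds the kernel of
the shift operator in that space, and computes the inverse metric on the
resulting functions. Rejeb \cite{Rej} constructed flat coordinates for metrics
given by contour integrals of the Bergman kernel.

The contours $a_k$, $b_k$ and the weight $\la$ are therefore Dubrovin's, and
the use of residues to compute such metrics goes back to Dubrovin and Krichever
\cite{Dub,Kr94,Kr97}. The periods of the $B_m$ are known to form the transition
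matrix between the flat and the normalized canonical frames \cite{DNOPS}, so
our Lemma \ref{squares} expresses the known orthogonality of that matrix. Our
contribution is to prove this identity first, on one surface and without any
deformation, and to read off flatness from it. Then neither the Darboux-Egoroff
equations with their curvature criterion nor the pairing and the shift operator
are needed. The only variational formula left is Lemma \ref{rauch}. It is a
formula of Rauch type \cite{Rauch} which appears as \cite[Corollary 2]{KK}, and
we include the usual short proof.

Section 2 contains the two lemmas. In section 3 we prove the main theorem and
recover the associated systems of hydrodynamic type. Section 4 is a supplement,
which derives the matrix hierarchy of genus zero from Lemma \ref{rauch}. Section
5 is a short summary.

\section{Normalized differentials on branched coverings}

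\subsection{Notation and classical facts}

Let $\la$ be a meromorphic function of degree $N\ge2$ on a compact Riemann
surface $\Surf$ of genus $g\ge0$. We assume that its ramification points
$P_1,\dots,P_M$ are simple and have distinct finite images $\la_m$. Then $\la$
has $N$ simple poles $\infty^{(1)},\dots,\infty^{(N)}$, and $M=2(g+N-1)$. The
local parameter is $x_m=\sqrt{\la-\la_m}$ at $P_m$, $1/\la$ at the poles, and
$\la$ elsewhere.

All statements are local: the branch points vary in a small polydisc. Such a
variation changes the covering only inside small discs around the points $P_m$.
A point or a contour outside these discs, or a function on such a contour, is
called \emph{fixed} if it does not depend on the branch points. The derivatives
$\p_m$ are taken at constant $\la$. We cut $\Surf$ into a polygon along fixed
canonical cycles $a_\alpha,b_\alpha$ $(\alpha=1,\dots,g)$ which avoid the poles
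of $\la$.

We use two classical facts \cite[Chapter III]{FK}.
\begin{enumerate}
\item[(A)] A holomorphic differential with zero $a$-periods vanishes. For each
$m$ there is a unique differential $B_m$ with zero $a$-periods whose only pole
is at $P_m$, where $B_m=(x_m^{-2}+O(1))\,dx_m$. As is also standard (see
\cite{Fay}), its coefficient in each local parameter is holomorphic, away from
the pole, jointly in that parameter and the branch points.

\item[(B)] \emph{The bilinear relation.} Let $\omega$ and $\eta$ be meromorphic
differentials with no poles on the cuts. Suppose that $\omega$ has no residues,
and let $\Om$ be a primitive of $\omega$ on the polygon. Then
\[
2\pi i\sum\res\,\Om\eta=\sum_{\alpha=1}^g
\left(\oint_{a_\alpha}\omega\oint_{b_\alpha}\eta
-\oint_{b_\alpha}\omega\oint_{a_\alpha}\eta\right).
\]
\end{enumerate}

Choose two fixed points $Q_0$, $P_0$ and a fixed path between them. The
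coefficients of (\ref{KK}) are
\begin{equation}
\beta_{mn}=\frac12\,\frac{B_m}{dx_n}\Big|_{P_n}\quad(m\neq n)\;,\qquad
v_m=\int_{Q_0}^{P_0}B_m\;.
\label{coef}
\end{equation}
The system is considered where all $v_m\ne0$. In the notation of \cite{KK},
$2\beta_{mn}$ is the value $b(P_m,P_n)$ of the Bergman kernel. It is symmetric:
for $\omega=B_m$ and $\eta=B_n$, relation (B) reads
$2\beta_{mn}-2\beta_{nm}=0$.

\subsection{Dependence on the branch points}

\begin{lemma}\label{rauch}
For $m\ne n$ we have $\p_nB_m=\beta_{mn}B_n$.
\end{lemma}

\noindent{\it Proof.}
Among the local parameters only $x_n$ depends on $\la_n$, and
$\p_nx_n=-1/(2x_n)$. The principal part of $B_m$ is constant in $x_m$, so
$\p_nB_m$ is holomorphic away from $P_n$. Near $P_n$ the differential $B_m$ has
a primitive $2\beta_{mn}x_n+O(x_n^2)$, whose $\p_n$-derivative is
$-\beta_{mn}/x_n$ plus a holomorphic function. Hence
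$\p_nB_m-\beta_{mn}B_n$ is holomorphic everywhere. Its $a$-periods are zero, so
it vanishes by (A). $\Box$

\medskip
Integrating over a fixed contour gives the following.

\begin{corollary}\label{periods}
For a fixed contour $l$ and a fixed continuous function $h$ on it, the
integrals $K_m=\int_l hB_m$ satisfy
\begin{equation}
\p_nK_m=\beta_{mn}K_n\;,\qquad m\ne n\;.
\label{D}
\end{equation}
\end{corollary}

\subsection{A sum of squares in terms of periods}

We add $N-1$ pairs of fixed contours to the canonical cycles. For
$j=1,\dots,N-1$, let $a_{g+j}$ be a small positively oriented circle around
$\infty^{(j+1)}$, and let $b_{g+j}$ be a path in the polygon from
$\infty^{(1)}$ to $\infty^{(j+1)}$. There are now $g+N-1=M/2$ pairs.

\begin{lemma}\label{squares}
If $\omega=\sum_m\xi_mB_m$ with $\xi_m\in\mathbb C$, then
\begin{equation}
\sum_{m=1}^M\xi_m^2=\frac1{2\pi i}\sum_{k=1}^{M/2}\;
\int_{b_k}\omega\;\oint_{a_k}\la\omega\;.
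\label{key}
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Apply (B) with $\eta=\la\omega$ and $\Om(\infty^{(1)})=0$. At $P_m$ we have
$\Om=-\xi_m/x_m+O(1)$ and $d\la=2x_m\,dx_m$, so integration by parts gives
\[
\res_{P_m}\Om\la\,d\Om=-\tfrac12\res_{P_m}\Om^2d\la=-\xi_m^2\;.
\]
At a pole of $\la$ the differential $\la\omega$ has at most a simple pole, so
the residue of $\Om\la\omega$ is the value of $\Om$ times the residue of
$\la\omega$. This is zero at $\infty^{(1)}$, and at $\infty^{(j+1)}$ it is the
term $k=g+j$ on the right of (\ref{key}). There are no other poles. Since the
periods of $\omega$ over $a_1,\dots,a_g$ vanish, the right-hand side of (B) is
$-\sum_{\alpha}\oint_{b_\alpha}\omega\oint_{a_\alpha}\la\omega$, which supplies
the terms $k\le g$. $\Box$

\section{Darboux-Egoroff metrics and systems of hydrodynamic type}

\subsection{The main theorem}

\begin{theorem}\label{main}
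Let $f$ be any solution of (\ref{KK}), and put $H_m=\p_mf/v_m$. Then locally
there are functions $\tau$, $p_k$, $q_k$ $(k=1,\dots,M/2)$ such that
\begin{equation}
\p_m\log\tau=H_m^2\;,\qquad
\p_mp_k=H_m\int_{b_k}B_m\;,\qquad
\p_mq_k=\frac{H_m}{2\pi i}\oint_{a_k}\la B_m\;,
\label{pq}
\end{equation}
and
\begin{equation}
\sum_{m=1}^M(\p_m\log\tau)\,d\la_m^2=\sum_{k=1}^{M/2}dp_k\,dq_k\;.
\label{flat}
\end{equation}
In particular, wherever it is non-degenerate, (\ref{metric}) is a
Darboux-Egoroff metric with potential $\log\tau$, flat coordinates $p_k,q_k$
and rotation coefficients $\p_nH_m/H_n=\beta_{mn}$.
\end{theorem}

\noindent{\it Proof.}
By Corollary \ref{periods}, $\p_nv_m=\beta_{mn}v_n$. Therefore
\begin{equation}
v_m\,(\p_nH_m-\beta_{mn}H_n)=\p_m\p_nf-\beta_{mn}
\left(\frac{v_n}{v_m}\,\p_mf+\frac{v_m}{v_n}\,\p_nf\right),
\label{equiv}
\end{equation}
so (\ref{KK}) means that $H$ solves (\ref{D}). If $K$ is any solution of
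(\ref{D}), then
\begin{equation}
\p_n(H_mK_m)=\beta_{mn}(H_nK_m+H_mK_n)
\label{product}
\end{equation}
is symmetric in $m$ and $n$, so the form $\sum_mH_mK_m\,d\la_m$ is closed. We
may take for $K_m$ either $H_m$ or, by Corollary \ref{periods}, one of the
integrals in (\ref{pq}). This gives $\tau$, $p_k$ and $q_k$.

Now put $\xi_m=H_m\,d\la_m$, evaluated on an arbitrary tangent vector, in
(\ref{key}). The result is (\ref{flat}). Where its left-hand side is
non-degenerate, the $M$ differentials $dp_k,dq_k$ must be linearly independent.
Thus $p_k,q_k$ are coordinates in which the metric has constant coefficients.
$\Box$

\medskip
The remarks below relate the theorem to the other forms in which it has been
stated.

\begin{remark}\rm
In \cite{KK} solutions are also described through the linear system
$\p_m\psi=R_m\Om_m$, where $\Om_m(P)=\int_{Q_0}^PB_m$ and $f=\psi(P_0)$.
Setting $P=P_0$ gives $R_m=H_m$. By Lemma \ref{rauch},
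\[
\p_n(H_m\Om_m)-\p_m(H_n\Om_n)
=(\p_nH_m-\beta_{mn}H_n)\,\Om_m-(\p_mH_n-\beta_{mn}H_m)\,\Om_n\;.
\]
The integrals $\Om_m$ and $\Om_n$ have different poles and so are linearly
independent. Hence the linear system is compatible exactly when $f$ solves
(\ref{KK}), and Theorem \ref{main} covers this description too. If $\psi$ is
holomorphic at $P_m$, comparing the poles in $\p_m\psi=H_m\Om_m$ gives
$(d\psi/dx_m)(P_m)=2H_m$. So $\p_m\log\tau=\frac12\res_{P_m}(d\psi)^2/d\la$,
which is the second definition of $\tau$ in \cite{KK}.
\end{remark}

\begin{remark}\rm
Every solution $H$ of (\ref{D}) comes from a solution of (\ref{KK}). Indeed,
$df=\sum_mv_mH_m\,d\la_m$ is closed by (\ref{product}), and (\ref{equiv})
applies. In particular the theorem covers the metrics
$\sum_m(\frac12\oint_lhB_m)^2d\la_m^2$ of \cite[Section 4.2]{KK}.
\end{remark}

\begin{remark}\rm
Multiple poles of $\la$, which are allowed in \cite{Shr}, change only the
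residues at infinity in Lemma \ref{squares}. Where $\la=z^{-r}$ and
$\Om=\sum c_iz^i$, the residue is $\frac r2\sum_{i=0}^rc_ic_{r-i}$. Each $c_i$
is an integral of $\omega$ with a fixed weight over a fixed contour. At
$\infty^{(1)}$ we have $c_0=0$, so $c_r$ drops out as well. With $s$ poles,
$\sum\xi_m^2$ becomes a constant quadratic form in $2g+N+s-2$ such integrals.
This number is $M$ by the Riemann-Hurwitz formula, and flatness follows as
before.
\end{remark}

\noindent{\bf Two-fold rational coverings.}
Let $g=0$, $N=2$, $Q_0=\infty^{(1)}$ and $P_0=\infty^{(2)}$. Then
\[
\Om_1=\frac1{\sqrt{\la_1-\la_2}}
\left(1-\sqrt{\frac{\la-\la_2}{\la-\la_1}}\,\right),
\qquad v_1^2=-v_2^2=\frac4{\la_1-\la_2}\;.
\]
There is one pair of contours, with $\int_{b_1}B_m=v_m$, and (\ref{key}) gives
$\frac1{2\pi i}\oint_{a_1}\la B_m=1/v_m$. Thus $p_1=f$, $q_1=q$, and
(\ref{flat}) is the factorization (\ref{factor}).

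\subsection{Systems of hydrodynamic type}

The results of \cite[Section 4.2]{KK} also follow from (\ref{D}). The argument
is the generalized hodograph method of Tsarev and Krichever \cite{Tsarev,Kr89},
which in this form is short enough to give in full.

\begin{corollary}
Let $H$, $K$, $W$ solve (\ref{D}), with all $H_m\ne0$; for example, they may be
integrals as in Corollary \ref{periods}. Then the speeds $V_m=K_m/H_m$ satisfy
$\p_nV_m=(\p_n\log H_m)(V_n-V_m)$ for $m\ne n$. Moreover, every differentiable
solution $\{\la_m(x,t)\}$ of
\[
W_m+tH_m+xK_m=0\;,\qquad m=1,\dots,M\;,
\]
solves the system of hydrodynamic type $\p_x\la_m=V_m\,\p_t\la_m$.
\end{corollary}

\noindent{\it Proof.}
By (\ref{D}), both sides of the first identity equal
$\beta_{mn}(H_n/H_m)(V_n-V_m)$. For constant $x,t$ the functions
$F_m=W_m+tH_m+xK_m$ solve (\ref{D}), so their Jacobian matrix is diagonal at a
common zero. Differentiating $F_m=0$ therefore gives
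$(\p_mF_m)\,\p_t\la_m=-H_m$ and $(\p_mF_m)\,\p_x\la_m=-K_m$. Since $H_m\ne0$,
we may divide the second equation by the first. $\Box$

\section{Systems of higher rank in genus zero}

Lemma \ref{rauch} also gives the zero curvature representation of the matrix
hierarchy of \cite[Section 2.2]{KK}, without the differential equations for
critical points of rational maps that are used there. Let $g=0$ and
$P_0\ne Q_0=\infty^{(1)}$. Let $\nu$ be the global coordinate on $\Surf$ with
$\nu=\la+o(1)$ at $Q_0$. Put $\gamma_m=\nu(P_m)$ for $m=0,\dots,M$, and
$\kappa_m=(d\nu/dx_m)(P_m)$ for $m\ge1$. Then $\Om_m=-\kappa_m/(\nu-\gamma_m)$.

\begin{proposition}
Let $G(\la_1,\dots,\la_M)$ be an invertible matrix function and
$J_m=(\p_mG)\,G^{-1}$. The linear system $\p_m\Psi=U_m\Psi$, with
$U_m=\frac{\gamma_0-\gamma_m}{\nu-\gamma_m}J_m$, is compatible if and only if
\begin{equation}
\p_n\big((\gamma_0-\gamma_m)J_m\big)=\p_m\big((\gamma_0-\gamma_n)J_n\big)
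\qquad\text{for all } m\neq n\;.
\label{hier}
\end{equation}
In that case the form
$d\log\tau=\sum_m\kappa_m^{-2}(\gamma_0-\gamma_m)^2\tr J_m^2\,d\la_m$ is
closed.
\end{proposition}

\noindent{\it Proof.}
We have $U_m=R_m\Om_m$ with $R_m=J_m/v_m$. By Lemma \ref{rauch}, the curvature
$F=\p_nU_m-\p_mU_n+[U_m,U_n]$ equals
\[
(\p_nR_m-\beta_{mn}R_n)\,\Om_m-(\p_mR_n-\beta_{mn}R_m)\,\Om_n
+[R_m,R_n]\,\Om_m\Om_n\;.
\]
Its entries are thus rational in $\nu$, with at most two poles, both simple.
They vanish at $P_0$, where $U_m=(\p_mG)\,G^{-1}$. They also vanish at $Q_0$,
where $U_m=(\gamma_0-\gamma_m)J_m/\la+O(\la^{-2})$, and (\ref{hier}) says that
this zero is at least double. A rational function with at most two poles and at
least three zeros is zero. So (\ref{hier}) is equivalent to $F=0$.

If $F=0$, the absence of a pole at $P_m$ gives
$\p_nR_m=\beta_{mn}R_n-\Om_n(P_m)[R_m,R_n]$. Hence
$\p_n\tr R_m^2=2\beta_{mn}\tr R_mR_n$ is symmetric in $m$ and $n$. The form
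$\sum_m\tr R_m^2\,d\la_m$ is therefore closed, and it is the form in the
statement. $\Box$

\section{Summary and outlook}

The theorem of Kokotov and Korotkin splits into two independent statements. On
a single covering, the bilinear relation writes $\sum\xi_m^2$ as a sum of $M/2$
products of periods. In a family of coverings, these periods satisfy the same
linear equations as the coefficients $H_m$. The first statement factors the
metric, and the second makes the factors closed.

We have not considered the isomonodromic solutions or the higher rank systems
of genus $g\ge2$ in \cite{KK}. It would be interesting to find an analogue of
Lemma \ref{squares} for the twisted differentials which appear in the latter.

\end{document}
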